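\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Griff}{\operatorname{Griff}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\id}{\operatorname{id}}

\begin{document}
\title[A short proof of infinite torsion in Griffiths groups]{A Short Proof of Infinite Torsion\\ in Griffiths Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
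We give a short proof of the theorem of Schreieder ($n=2$) and Alexandrou ($n\geq2$) that the third Griffiths group of a smooth complex projective fivefold can have infinitely many elements of order $n$ that are linearly independent modulo $n$. The localization sequence and specialization of cycles take the place of refined unramified cohomology, Brauer classes and semi-stable models. The method also yields infinitely many elements of order $n$ on a fourfold.
\end{abstract}
\maketitle

\section{Introduction}
For a smooth complex projective variety $X$, the Griffiths group $\Griff^i(X)$ is the quotient of the homologically trivial cycles of codimension $i$ by the algebraically trivial ones. It vanishes unless $2\leq i\leq\dim X-1$.

Griffiths \cite{griffiths} found the first non-zero classes in these groups, and Clemens \cite{clemens} showed that their rank can be infinite. Following work of Schoen \cite{schoen-modn} and Rosenschon--Srinivas \cite{RS}, Totaro \cite{totaro} proved that $\CH^2(J)/\ell$ is infinite for every prime $\ell$ if $J$ is a very general principally polarized abelian threefold.

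The first non-zero torsion classes are due to Schoen \cite{schoen-torsion}. The $n$-torsion of $\Griff^2(X)$ is finite by Merkurjev--Suslin \cite{MS}, but Schreieder \cite{Sch} discovered that the $2$-torsion of $\Griff^3(X)$ need not be. Alexandrou \cite[Theorem 1.1 and Corollary 1.2]{Ale} extended this to all orders. The purpose of this paper is to give a simpler proof of their result.

\begin{theorem}[Schreieder, Alexandrou]\label{thm:main}
For every integer $n\geq2$ one can find a smooth complex projective fivefold $X$ and an infinite sequence $w_1,w_2,\ldots$ of elements of order $n$ in $\Griff^3(X)$ whose images in $\Griff^3(X)/n$ are linearly independent over $\Z/n$.
\end{theorem}

\begin{corollary}\label{cor:main}
Given $m\geq5$ and $n\geq2$, there is a smooth complex projective variety of dimension $m$ which has such a sequence in $\Griff^j$ for each $3\leq j\leq m-2$.
\end{corollary}

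As in \cite{Sch,Ale}, the fivefold is the product of a surface with Totaro's threefold, and the theorem is deduced from an injectivity statement, cf.\ \cite[Theorem 1.3]{Sch} and \cite[Theorem 6.1]{Ale}. Our contribution is a new proof of that statement.

\begin{theorem}\label{thm:injectivity}
For every $n\geq2$ and every smooth complex projective variety $Z$, there exist a smooth complex projective surface $S$ and a line bundle $L$ on $S$ with $L^{\otimes n}\simeq\OO_S$, such that
\[
\CH^j(Z)/n\longrightarrow\CH^{j+1}(S\times Z)/n,\qquad z\longmapsto c_1(L)\times z,
\]
is injective for all $j$.
\end{theorem}

With one further idea, the method reaches dimension four, where we know of no earlier example. By the Merkurjev--Suslin theorem no smaller dimension is possible.

\begin{theorem}\label{thm:fourfold}
For every $n\geq2$ there is a smooth complex projective fourfold $X$ such that $\Griff^3(X)$ has infinitely many elements of order $n$.
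\end{theorem}

Here we do not claim that the elements of order $n$ are independent modulo $n$. Theorem \ref{thm:fourfold} is proved in \S\ref{sec:fourfold}, which is not needed for the other results.

\subsection{Degenerations in earlier work}
Exterior products with torsion divisor classes were studied by Schoen \cite{schoen-product} on elliptic curves and by Soul\'e--Voisin \cite{SV} on surfaces. Soul\'e and Voisin prove non-divisibility by specializing the other factor, which is a hypersurface of the type considered by Koll\'ar \cite{trento}.

The idea of degenerating the surface instead is Schreieder's. Using refined unramified cohomology, he reduces injectivity to the existence of a strictly semi-stable degeneration with a special Brauer class \cite[Theorem 6.1]{Sch}. Alexandrou constructs such degenerations for all $n$ and produces the Brauer class by computing the cohomology of the total space after ramified base changes \cite[\S\S4--5]{Ale}. Further developments can be found in \cite{scavia,AZ}.

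We use no result from these papers, and no Brauer class occurs in our argument. We do take a hint from the special fibre in \cite[Theorem 4.1]{Ale}, one component of which is a plane meeting the other in a curve of degree $n$. Our observation is that the complement of such a curve already detects all the cycles in question. Specialization and localization on open varieties have also been used recently by Lange \cite{lange}, to find non-zero classes in Griffiths groups modulo $2$.

\subsection{Outline of the proof}
Let $C\subset\PP^2$ be a Fermat curve of degree $n$ and let $h$ be the class of a line. The proof of Theorem \ref{thm:injectivity} consists of two implications:
\[
n\mid c_1(L)\times z\ \text{ on }S\times Z
\quad\Longrightarrow\quad
n\mid h\times z\ \text{ on }(\PP^2\setminus C)\times Z
\quad\Longrightarrow\quad
n\mid z .
\]
The surface $S\subset\PP^2\times\PP^2$ is the fibre product of two maps $\PP^2\to\PP^2$ given by forms of degree $n$, and $L=\OO(1,-1)$; see \S\ref{sec:cover}. Rescaling the first map makes it constant on $\PP^2\setminus C$ in the limit. An open subset of $S$ then degenerates to a disjoint union of copies of $\PP^2\setminus C$, and $L$ becomes $\OO(1)$. Since specialization of cycles needs no properness, this gives the first implication (\S\ref{sec:degeneration}). The second follows from the localization sequence, because $\OO_C(1)$ has an $n$-th root (\S\ref{sec:curve}).

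Besides basic intersection theory, this uses only Kleiman's transversality theorem and the Fulton--Hansen theorem, to see that $S$ is smooth and connected. To pass to Theorem \ref{thm:main} we need the theorems of Totaro and Merkurjev--Suslin, exactly as in \cite{Ale}.

\section{Preliminaries}

\subsection{Notations}\label{sb:notations}
We work with separated schemes of finite type over $\C$, and varieties are integral. For an abelian group $G$, we write $G[n]$ and $G/n$ for the kernel and cokernel of multiplication by $n$. Elements $g_i\in G$ are \emph{independent modulo $n$} if a finite sum $\sum a_ig_i$ lies in $nG$ only when $n$ divides every $a_i$. For a line bundle $L$ and a cycle class $\gamma$ we put $L\cdot\gamma:=c_1(L)\cap\gamma$.

Let $X$ be a smooth projective variety. The algebraically trivial classes form a divisible subgroup of $\CH^j(X)$, because they come from Jacobians of curves \cite[Lemma 7.10]{BO}. Hence there is a natural homomorphism
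\begin{equation}\label{eq:griff}
\Griff^j(X)\longrightarrow\CH^j(X)/n .
\end{equation}
As the Hilbert scheme of $X$ has countably many components, it also follows that $\CH^j(X)/n$ is countable.

\subsection{Specialization}
Let $\mathcal V\to\A^1=\Spec\C[T]$ be a flat morphism, not necessarily proper. A class $\Gamma\in\CH_*(\mathcal V)$ restricts to a class $\Gamma_t\in\CH_*(V_t)$ on the fibre over each $t\in\C$. For a subvariety $W$, the class $[W]_t$ is $[W_t]$ if $W$ dominates $\A^1$ and zero otherwise. Restriction commutes with flat pull-backs and Chern classes \cite[Proposition 10.1]{fulton}. The next lemma is standard, cf.\ \cite[Lemma 2.1]{vial} and \cite[Lemma 2.11]{lange}.

\begin{lemma}\label{lem:specialization}
If $\Gamma_t$ is divisible by $n$ for uncountably many $t\in\C$, then $\Gamma_0$ is divisible by $n$.
\end{lemma}

\begin{proof}
We may assume that $\Gamma=\sum m_i[W_i]$, where each subvariety $W_i$ dominates $\A^1$ and so is flat over it. Choose a countable algebraically closed field $k\subset\C$ over which $\mathcal V\to\A^1$ and the $W_i$ are defined, and choose $t\in\C\setminus k$ with $\Gamma_t$ divisible by $n$. Comparing transcendence degrees, we find a $k$-isomorphism $\C\simeq\overline{\C(T)}$ that sends $t$ to $T$. It identifies the scheme $V_t$ with the geometric generic fibre of $\mathcal V$, and likewise for each $W_i$. A rational equivalence involves only finitely many subvarieties and functions. Thus $\sum m_i[W_{i,K}]$ is divisible by $n$ in $\CH_*(\mathcal V_K)$ for some finite extension $K$ of $\C(T)$.

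Let $R$ be the local ring of the normalization of $\A^1$ in $K$ at a point above $0$. It is a discrete valuation ring with residue field $\C$, and the special fibre of $\mathcal V_R$ is $V_0$. The specialization homomorphism $\CH_*(\mathcal V_K)\to\CH_*(V_0)$ of \cite[\S20.3]{fulton} sends $[W_{i,K}]$ to $[W_{i,0}]$, as $W_{i,R}$ is flat over $R$. Hence $\Gamma_0$ is divisible by $n$.
\end{proof}

\subsection{Chow groups modulo $n$}
We use the following two results.

\begin{theorem}[{Totaro \cite[Theorem 3.1]{totaro}}]\label{thm:totaro}
If $J$ is a very general principally polarized complex abelian threefold, then $\CH^2(J)/\ell$ is infinite for every prime $\ell$.
\end{theorem}

\begin{theorem}[{Merkurjev--Suslin \cite[\S18]{MS}}]\label{thm:MS}
The group $\CH^2(X)[n]$ is finite for every smooth complex projective variety $X$ and every $n\geq1$.
\end{theorem}

We fix $J$ as in Theorem \ref{thm:totaro} from now on. The following consequence is a variant of \cite[Theorem 2.3]{Ale}.

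\begin{lemma}\label{lem:independent}
For each $n\geq2$ there is an infinite sequence of homologically trivial classes $z_1,z_2,\ldots$ that are independent modulo $n$ in $\CH^2(J)$.
\end{lemma}

\begin{proof}
Put $G:=\CH^2(J)$ and let $G_0\subset G$ be the subgroup of homologically trivial classes. Write $n=\prod_\ell \ell^{e_\ell}$ and fix a prime $\ell\mid n$. The group $G/\ell$ is infinite, $G[n]$ is finite, and $G/G_0\subset H^4(J,\Z)$ is finitely generated. So there are $z_{\ell,1},z_{\ell,2},\ldots\in G_0$ that are linearly independent in the $\mathbb F_\ell$-vector space $G/(\ell G+G[n])$.

These classes are independent modulo $\ell^{e_\ell}$. Indeed, suppose that $\sum a_iz_{\ell,i}=\ell^{e_\ell}y$ and that the largest power $\ell^s$ dividing all $a_i$ has $s<e_\ell$. Then
\[
\sum(a_i/\ell^s)z_{\ell,i}-\ell^{e_\ell-s}y\in G[\ell^s]\subset G[n]
\]
is a non-trivial relation in that vector space, a contradiction. By the Chinese remainder theorem, the classes $z_i:=\sum_{\ell\mid n}(n/\ell^{e_\ell})z_{\ell,i}$ are as required.
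\end{proof}

\section{A finite cover with a torsion line bundle}\label{sec:cover}
The covering construction of Bloch--Gieseker \cite{BG} extracts an $N$-th root of a line bundle. We apply it to a line bundle that already has an $N$-th root, so that the ratio of the two roots is torsion.

Let $Y$ be a smooth projective variety, $H$ a line bundle on $Y$ and $N\geq2$ an integer. Let $f_0,\dots,f_r$ be non-zero sections of $H^{\otimes N}$ that have no common zero and define a non-constant morphism to $\PP^r$. For $t\in\C^*$ put
\begin{equation}\label{eq:phi}
\varphi_t:=(f_0:tf_1:\dots:tf_r)\colon Y\longrightarrow\PP^r .
\end{equation}
Let $g\colon\PP^r\to\PP^r$ be the map $(y_0:\dots:y_r)\mapsto(y_0^N:\dots:y_r^N)$ followed by a general linear automorphism. Then $g$ is finite and flat, $g^*\OO(1)\simeq\OO(N)$, and the fibre of $g$ over $o:=(1:0:\dots:0)$ is reduced. Consider the fibre product
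\[
X_t:=\{(x,y)\in Y\times\PP^r\mid\varphi_t(x)=g(y)\}
\]
with its projections $\pi_t\colon X_t\to Y$ and $\rho_t\colon X_t\to\PP^r$, and set
\[
L_t:=\pi_t^*H\otimes\rho_t^*\OO(-1).
\]
The map $\pi_t$ is finite, flat and surjective, being a base change of $g$.

\begin{proposition}\label{prop:cover}
The line bundle $L_t^{\otimes N}$ is trivial. For all but finitely many $t$, the scheme $X_t$ is a smooth projective variety of dimension $\dim Y$.
\end{proposition}

\begin{proof}
The first claim holds because
\[
\pi_t^*H^{\otimes N}\simeq\pi_t^*\varphi_t^*\OO(1)\simeq\rho_t^*g^*\OO(1)\simeq\rho_t^*\OO(N).
\]

By Kleiman's theorem \cite[Theorem III.10.8]{hartshorne}, the fibre product of two morphisms from smooth varieties to $\PP^r$ is smooth once one of them is composed with a general linear automorphism. So $X_1$ is smooth. The $X_t$ are the fibres of a family that is finite and flat over $Y\times\mathbb G_m$, hence proper and flat over $\mathbb G_m$. Thus all but finitely many of them are smooth.

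By the Fulton--Hansen theorem \cite{FH}, a morphism from a projective variety to $\PP^r\times\PP^r$ whose image has dimension greater than $r$ has connected preimage of the diagonal. Applied to $\varphi_t\times g$, this shows that $X_t$ is connected.
\end{proof}

\section{Degeneration}\label{sec:degeneration}
We keep the notation of \S\ref{sec:cover} and put $U:=\{f_0\neq0\}\subset Y$.

\begin{proposition}\label{prop:degeneration}
Let $n\geq2$. For all $t\in\C^*$ outside a countable set, the following holds for every $j$ and every $\gamma\in\CH^j(Y)$. If $L_t\cdot\pi_t^*\gamma$ is divisible by $n$ in $\CH^{j+1}(X_t)$, then $(H\cdot\gamma)|_U$ is divisible by $n$ in $\CH^{j+1}(U)$.
\end{proposition}

\begin{proof}
On $U$, formula \eqref{eq:phi} also makes sense for $t=0$, where it gives the constant map with value $o$. So we can form the fibre product
\[
\mathcal V:=\{(x,t,y)\in U\times\A^1\times\PP^r\mid\varphi_t(x)=g(y)\},
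\]
which is finite and flat over $U\times\A^1$. Let $\pi\colon\mathcal V\to U$ and $\rho\colon\mathcal V\to\PP^r$ be the projections. Given $\gamma$, put
\[
\Gamma:=\bigl(\pi^*H\otimes\rho^*\OO(-1)\bigr)\cdot\pi^*(\gamma|_U)\in\CH_*(\mathcal V).
\]
For $t\neq0$, the fibre $V_t$ is the open subset $\pi_t^{-1}(U)$ of $X_t$, and $\Gamma_t$ is the restriction of $L_t\cdot\pi_t^*\gamma$. The fibre $V_0=U\times g^{-1}(o)$ is a disjoint union of copies of $U$. On each copy $\rho$ is constant, so that $\Gamma_0$ equals $(H\cdot\gamma)|_U$ there.

Suppose that $(H\cdot\gamma)|_U$ is not divisible by $n$. By Lemma \ref{lem:specialization}, the set of $t$ for which $L_t\cdot\pi_t^*\gamma$ is divisible by $n$ is then countable. This set depends only on the image of $\gamma$ in the countable group $\CH^*(Y)/n$. The union of all these sets is therefore countable, and any $t$ outside it has the stated property.
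\end{proof}

\section{The complement of a plane curve}\label{sec:curve}
Let $C\subset\PP^2$ be the smooth curve $x_0^n-x_1^n+x_2^n=0$, and let $h\in\CH^1(\PP^2)$ be the class of a line.

\begin{lemma}\label{lem:curve}
Let $Z$ be a smooth projective variety and let $z\in\CH^j(Z)$. If the restriction of $h\times z$ to $(\PP^2\setminus C)\times Z$ is divisible by $n$, then so is $z$.
\end{lemma}

\begin{proof}
Let $p$ and $q$ be the projections of $\PP^2\times Z$ to $\PP^2$ and $Z$, and let $\iota$ be the inclusion of $C\times Z$. The localization sequence \cite[Proposition 1.8]{fulton} gives
\[
h\times z=n\alpha+\iota_*\beta
\]
for some classes $\alpha$ on $\PP^2\times Z$ and $\beta$ on $C\times Z$. Intersect with $H:=p^*\OO(1)$ and push forward to $Z$. As $h^2$ is the class of a point, the projection formula yields
\[
z=n\,q_*(H\cdot\alpha)+q_*\iota_*(\iota^*H\cdot\beta).
\]
The line $x_0=x_1$ meets $C$ only at $P=(1:1:0)$, so $\OO_C(1)\simeq\OO_C(P)^{\otimes n}$. Hence $\iota^*H$ is the $n$-th power of a line bundle, and the last term is divisible by $n$ too.
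\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{thm:injectivity}]
We apply \S\S\ref{sec:cover}--\ref{sec:degeneration} to $Y=\PP^2\times Z$ with projections $p$ and $q$, taking
\[
H=p^*\OO(1),\qquad N=n,\qquad (f_0,f_1,f_2)=(x_0^n-x_1^n+x_2^n,\ x_1^n,\ x_2^n).
\]
Then $U=(\PP^2\setminus C)\times Z$. Choose $t$ as in Propositions \ref{prop:cover} and \ref{prop:degeneration}. Since $\varphi_t$ factors through $p$, we have $X_t=S\times Z$, where
\[
S:=\{(x,y)\in\PP^2\times\PP^2\mid\varphi_t(x)=g(y)\},
\]
and $L_t$ is the pull-back of $L:=\OO(1,-1)|_S$. By Proposition \ref{prop:cover}, $S$ is a smooth projective surface and $L^{\otimes n}$ is trivial.

Suppose that $c_1(L)\times z=L_t\cdot\pi_t^*q^*z$ is divisible by $n$. By Proposition \ref{prop:degeneration}, so is the restriction of $H\cdot q^*z=h\times z$ to $U$. By Lemma \ref{lem:curve}, so is $z$.
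\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $S$ and $L$ from Theorem \ref{thm:injectivity} for $Z=J$, and put $X:=S\times J$. Let $z_1,z_2,\ldots$ be as in Lemma \ref{lem:independent}. The classes $c_1(L)\times z_i$ are homologically trivial and killed by $n$, so they define elements $w_i\in\Griff^3(X)[n]$. By Theorem \ref{thm:injectivity}, the images of the $w_i$ under \eqref{eq:griff} are linearly independent over $\Z/n$. Hence the same is true in $\Griff^3(X)/n$. In particular, each $w_i$ has order exactly $n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
On $X\times\PP^{m-5}$ take the classes $c_1(L)\times z_i\times[\Lambda]$, where $\Lambda$ is a linear subspace of codimension $j-3$. They are homologically trivial and killed by $n$. They are independent modulo $n$ in the Chow group by the projective bundle formula \cite[Theorem 3.3]{fulton}, and we conclude as before.
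\end{proof}

\begin{remark}
Write $g=(g_0:g_1:g_2)$. The surface $S$ is the quotient of the complete intersection
\[
\{f_0(x)=g_0(y),\ \ tf_1(x)=g_1(y),\ \ tf_2(x)=g_2(y)\}\subset\PP^5
\]
by the free action of $\mu_n$ that rescales $y$. It thus belongs to the family studied in \cite[\S3]{Ale}. For $n=2$ it is an Enriques surface, as in \cite{Sch}.
\end{remark}

\section{Examples of dimension four}\label{sec:fourfold}
We now take $Y:=\PP^1\times J$ with its projection $q\colon Y\to J$. We need a divisor in $Y$ whose curves generate only a finite subgroup of $\CH_1(J)/n=\CH^2(J)/n$. As in Koll\'ar's argument \cite{trento}, we obtain it as a birational image of a variety whose curves we control.

\begin{lemma}\label{lem:isogeny}
Let $\psi\colon J\to J$ be multiplication by $n^4$. Then $\psi_*\CH_1(J)$ has finite image in $\CH_1(J)/n$.
\end{lemma}

\begin{proof}
By Beauville's theorem \cite{beauville}, $\CH^2(J)\otimes\Q$ is a direct sum of subspaces indexed by $-1\leq s\leq2$, on which $[n]_*$ acts as $n^{2+s}$. So the operator $\prod_{e=1}^4([n]_*-n^e)$ maps $\CH^2(J)$ into its torsion subgroup $M$. Modulo $n$, this operator is $\psi_*$. It remains to see that $M/n$ is finite. Every finite subgroup $M'\subset M$ satisfies $|M'/n|=|M'[n]|\leq|M[n]|$, and $M$ is the directed union of these subgroups. Hence $|M/n|\leq|M[n]|$, which is finite by Theorem \ref{thm:MS}.
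\end{proof}

\begin{lemma}\label{lem:divisor}
There are a very ample line bundle $H$ on $Y$ of degree one on the fibres of $q$, an integer $N\geq2$ and a divisor $D\in|H^{\otimes N}|$, such that $q_*\colon\CH_1(D)\to\CH_1(J)/n$ has finite image.
\end{lemma}

\begin{proof}
The map $\Psi:=\id\times\psi\colon Y\to Y$ is an \'etale Galois cover; let $N$ be its degree. Choose a line bundle $A$ on $J$ such that $A$ and $\psi^*A$ are very ample, and put $H:=\OO(1)\boxtimes A$. A general member $D'$ of the very ample system $|\Psi^*H|$ is smooth and irreducible. It is not preserved by any deck transformation $\tau\neq1$, since the system separates a point $y$ from $\tau(y)$. Put
\[
D:=\Psi(D'),\qquad B':=\bigcup_{\tau\neq1}\bigl(D'\cap\tau(D')\bigr),\qquad B:=\Psi(B').
\]
Then $\dim B\leq2$. The preimage of $D\setminus B$ is the disjoint union of the translates of $D'\setminus B'$, so $\Psi$ induces an isomorphism $D'\setminus B'\simeq D\setminus B$. It follows that $[D]=\Psi_*[D']=Nc_1(H)$, and that $\CH_1(D)$ is generated by the images of $\CH_1(D')$ and $\CH_1(B)$.

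The image of $\CH_1(D')$ in $\CH_1(J)/n$ is finite by Lemma \ref{lem:isogeny}, because $q\circ\Psi=\psi\circ q$. The group $\CH_1(B)$ is generated by finitely many curves together with the Picard groups of resolutions of the two-dimensional components of $B$. Each of these Picard groups is an extension of a finitely generated group by a divisible one. So $\CH_1(B)/n$ is finite as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fourfold}]
Take $H$, $N$ and $D$ from Lemma \ref{lem:divisor}, and let $F\subset\CH^2(J)/n$ be the finite image of $\CH_1(D)$. Let $z_1,z_2,\ldots$ be as in Lemma \ref{lem:independent}. After discarding finitely many of them, we may assume that their span in $\CH^2(J)/n$ meets $F$ only in zero.

Choose a basis $f_0,\dots,f_r$ of $H^0(Y,H^{\otimes N})$ such that $f_0$ has divisor $D$, and choose $t$ as in Propositions \ref{prop:cover} and \ref{prop:degeneration}. On the smooth projective fourfold $X:=X_t$, the classes
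\[
w_i:=L_t\cdot\pi_t^*q^*z_i\in\CH^3(X)
\]
are homologically trivial and killed by $N$. We claim that they are independent modulo $n$. Suppose that $\sum a_iw_i$ is divisible by $n$, and put $z:=\sum a_iz_i$. By Proposition \ref{prop:degeneration} and the localization sequence, $H\cdot q^*z$ is congruent modulo $n$ to a class supported on $D$. So the image of $z=q_*(H\cdot q^*z)$ in $\CH^2(J)/n$ lies in $F$. It is therefore zero, and $n$ divides every $a_i$.

For each $k$, the classes $w_1,\dots,w_k$ thus generate a finite subgroup of $\Griff^3(X)$ whose image under \eqref{eq:griff} is isomorphic to $(\Z/n)^k$. Every quotient of a finite abelian group is isomorphic to one of its subgroups. Hence $\Griff^3(X)$ contains a copy of $(\Z/n)^k$ for every $k$, which proves the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ale} T. Alexandrou, \emph{Torsion in Griffiths groups}, arXiv:2303.04083, to appear in Algebraic Geometry.

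\bibitem{AZ} T. Alexandrou and L. Zhou, \emph{Torsion higher Chow cycles modulo $\ell$}, arXiv:2503.20004, to appear in J. Algebraic Geom.

\bibitem{trento} E. Ballico, F. Catanese and C. Ciliberto (eds.), \emph{Trento examples}, in: Classification of irregular varieties (Trento, 1990), Lecture Notes in Math. 1515, Springer, 1992, 134--139.

\bibitem{beauville} A. Beauville, \emph{Sur l'anneau de Chow d'une vari\'et\'e ab\'elienne}, Math. Ann. \textbf{273} (1986), 647--651.

\bibitem{BG} S. Bloch and D. Gieseker, \emph{The positivity of the Chern classes of an ample vector bundle}, Invent. Math. \textbf{12} (1971), 112--117.

\bibitem{BO} S. Bloch and A. Ogus, \emph{Gersten's conjecture and the homology of schemes}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{7} (1974), 181--201.

\bibitem{clemens} H. Clemens, \emph{Homological equivalence, modulo algebraic equivalence, is not finitely generated}, Publ. Math. IH\'ES \textbf{58} (1983), 19--38.

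\bibitem{fulton} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem{FH} W. Fulton and J. Hansen, \emph{A connectedness theorem for projective varieties, with applications to intersections and singularities of mappings}, Ann. of Math. \textbf{110} (1979), 159--166.

\bibitem{griffiths} P. Griffiths, \emph{On the periods of certain rational integrals I, II}, Ann. of Math. \textbf{90} (1969), 460--541.

\bibitem{hartshorne} R. Hartshorne, \emph{Algebraic geometry}, Springer, 1977.

\bibitem{lange} J. Lange, \emph{A rationally connected variety with non-trivial Griffiths group}, arXiv:2612.13540.

\bibitem{MS} A. S. Merkurjev and A. A. Suslin, \emph{$K$-cohomology of Severi--Brauer varieties and the norm residue homomorphism}, Math. USSR Izv. \textbf{21} (1983), 307--340.

\bibitem{RS} A. Rosenschon and V. Srinivas, \emph{The Griffiths group of the generic abelian $3$-fold}, in: Cycles, motives and Shimura varieties, Tata Inst. Fund. Res., 2010, 449--467.

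\bibitem{scavia} F. Scavia, \emph{Varieties over $\overline{\Q}$ with infinite Chow groups modulo almost all primes}, arXiv:2307.05729.

\bibitem{schoen-torsion} C. Schoen, \emph{Some examples of torsion in the Griffiths group}, Math. Ann. \textbf{293} (1992), 651--679.

\bibitem{schoen-product} C. Schoen, \emph{On certain exterior product maps of Chow groups}, Math. Res. Lett. \textbf{7} (2000), 177--194.

\bibitem{schoen-modn} C. Schoen, \emph{Complex varieties for which the Chow group mod $n$ is not finite}, J. Algebraic Geom. \textbf{11} (2002), 41--100.

\bibitem{Sch} S. Schreieder, \emph{Infinite torsion in Griffiths groups}, J. Eur. Math. Soc. \textbf{27} (2025), 2571--2601.

\bibitem{SV} C. Soul\'e and C. Voisin, \emph{Torsion cohomology classes and algebraic cycles on complex projective manifolds}, Adv. Math. \textbf{198} (2005), 107--127.

\bibitem{totaro} B. Totaro, \emph{Complex varieties with infinite Chow groups modulo $2$}, Ann. of Math. \textbf{183} (2016), 363--375.

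\bibitem{vial} C. Vial, \emph{Algebraic cycles and fibrations}, Doc. Math. \textbf{18} (2013), 1521--1553.

\end{thebibliography}
\end{document}
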